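\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[thrm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ph}{\hat p}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{The Multigrid V-Cycle Is Not Mesh-Independent in $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multigrid V-cycle reduces errors in the energy norm at a mesh-independent rate. In practice, however, iterations are stopped by the Euclidean norm of the residual, and accuracy is often measured in $L_2$. In these norms, mesh-independent convergence is known for the W-cycle. We show that it fails for the V-cycle, already for the five-point Laplacian with damped Jacobi smoothing and for every fixed number of smoothing steps. For the right hand side $\sin(\pi x_1)\sin(\pi x_2)$, every Krylov method preconditioned by the V-cycle needs order $\log(1/h)$ steps to halve the residual. The error operator grows like a power of $1/h$ in $L_p$ for every finite $p$, and full multigrid with a fixed number of V-cycles misses the $L_2$-accuracy $O(h^2)$. These results extend to multilinear Galerkin elements and to all dimensions. Conversely, under full elliptic regularity, the V-cycle with a suitable fixed number of smoothing steps contracts uniformly in the discrete Sobolev norm of order $s$ for each $0<s<2$, and this range is exact. Smoothing counts that grow linearly towards the coarse grids restore error control in $L_2$ at linear cost.
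\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega=(0,1)^d$, and let $Au=f$ be a standard second-order discretization, with mesh size $h$, of
\begin{equation}\label{eq:poisson}
 -\Delta u=f\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0 .
\end{equation}
We study the solution of this system by the multigrid V-cycle with a fixed number of smoothing steps. If $B$ is the approximate inverse defined by one cycle, then errors are propagated by $E=I-BA$ and residuals by the adjoint $E^*=I-AB$. The example to keep in mind is the five-point scheme on the unit square with bilinear interpolation, full weighting, and damped Jacobi smoothing.

Braess and Hackbusch \cite{BH} proved that the V-cycle contracts in the energy norm with a factor independent of $h$. This was later extended to problems without full regularity \cite{BP93,Br}. Two other norms are at least as common in computations. Stopping criteria and reported convergence factors usually refer to the \emph{Euclidean norm of the residual}. The claim that full multigrid reaches the discretization error $O(h^2)$ at linear cost refers to the \emph{$L_2$-norm of the error}, and its usual proof requires a uniform bound for the cycle in that norm \cite{Ha,TOS}. Since $\norm{E}=\norm{E^*}$, both uses rest on the same estimate.

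For the W-cycle with sufficiently many smoothing steps this estimate is classical \cite{Ha}. Reusken \cite{Re} studied the maximum norm. Recently Li, Liang, Wang, and Xu \cite{LLWX} proved uniform contraction of the W-cycle for linear elements in $L_p$, $2\le p<\infty$, and in $W^{1,p}$, $1\le p\le\infty$. The W-cycle proofs use that the coarse-level error operator is \emph{squared}, and they give no uniform bound when there is only one recursive call. To our knowledge, the following question has thus remained open, even for the model problem:
\begin{quote}
Does the V-cycle with a fixed, sufficiently large number of smoothing steps converge at a mesh-independent rate in $L_2$, or equivalently, in the Euclidean norm of the residual?
\end{quote}

We show that the answer is negative, and that Krylov acceleration does not change it. For the smoothest possible right hand side, the residual stagnates or grows during the first $c\log(1/h)$ steps, which is the sharp order. The failure extends to all $L_p$ with $p<\infty$ and to full multigrid. In the Sobolev scale it is confined to the endpoints: uniform contraction does hold for every order strictly between $0$ and $2$.

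Some negative results of a different nature are known. Bornemann and Krause \cite{BK} showed that cascadic multigrid, which has no coarse-grid corrections, is not optimal in $L_2$. Cai and Zou \cite{CZ} showed that the standard GMRES theory cannot give optimal Euclidean bounds for additive Schwarz methods. Wong \cite{Wo} constructed divergent V-cycles for cell-centred schemes, where prolongation increases the energy. In our setting prolongation never increases the energy, and the V-cycle is a uniform contraction in the energy norm.

The mechanism is as follows. By duality, a bound for $E$ in $L_2$ is a bound in the discrete $H^2$-norm. For wavelet preconditioners, this duality yields $L_2$-bounds when the basis is stable in $H^2\cap H^1_0$, see \cite[Theorem 2.1]{BD}. The coarse-grid functions of the V-cycle are generated by alternately interpolating and smoothing, and they lack this stability. Each interpolation creates a high-frequency residual. Smoothing reduces it by a fixed factor only, and on finer grids it becomes a source of further such residuals. Growth of iterated prolongations has been analyzed for nonconforming elements in \cite{Os}, and the relation between grid transfer and subdivision schemes in \cite{CDRT}. Our main task is to exclude \emph{cancellation} between different levels and different cycles, for arbitrary Krylov coefficients.

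Section \ref{sec:tree} provides the tool for this, an exact product formula for the resolvent of the V-cycle on a tree of frequencies. The lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:upper} contains the positive results, which hold for general convex domains. We first fix the setting and collect some classical facts.

\subsection{Prerequisites}

\subsubsection{The Model Problem and the V-Cycle}

For $j\ge1$, let $h_j=2^{-j}$ and let $V_j$ be the space of real functions on the grid $h_j\{1,\dots,2^j-1\}^d$. It carries the inner product $\ip{v}{w}=h_j^d\sum_x v(x)w(x)$ with norm $\norm{\cdot}$, and the norms $\norm{\cdot}_{L_p}$ with the same weight. The modes
\[
 \varphi_{j,\kappa}(x)=2^{d/2}\prod_{i=1}^d\sin(\pi\kappa_ix_i),\qquad \kappa\in\Z^d,
\]
depend only on $\kappa$ modulo $2^{j+1}$. Those with $\kappa\in\{1,\dots,2^j-1\}^d$ form an orthonormal basis. An operator on $V_j$ has \emph{symbol} $g$ if it multiplies $\varphi_{j,\kappa}$ by $g(\pi h_j\kappa)$. We fix $\beta\in\{0,\frac23\}$ and let $h_j^2A_j$ have the symbol
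\begin{equation}\label{eq:symbol}
 a(\theta)=4\sum_{i=1}^d\sin^2\tfrac{\theta_i}2\prod_{l\ne i}\bigl(1-\beta\sin^2\tfrac{\theta_l}2\bigr)
 \sim\dist(\theta,2\pi\Z^d)^2 .
\end{equation}
For $\beta=0$, $A_j$ is the $(2d+1)$-point Laplacian. For $\beta=\frac23$, it is $h_j^{-d}$ times the stiffness matrix of multilinear finite elements.

Let $P_j\colon V_{j-1}\to V_j$ be multilinear interpolation, so that $P_j^*$ is full weighting. Let $S_j$ be the error operator of the entire pre-smoothing, and likewise of the post-smoothing, on level $j$. The V-cycle is defined by $B_1=A_1^{-1}$ and
\begin{equation}\label{eq:vcycle}
 E_j:=I-B_jA_j=S_j\bigl(I-P_jB_{j-1}P_j^*A_j\bigr)S_j .
\end{equation}
On the finest level $J$ we drop the index and write $h,A,B,E$. The first unit vector is denoted by $e_1$.

\begin{assumptions}\label{ass:smoother}
The operators $S_j$ have a common real $C^2$ symbol $\sigma$, even and $2\pi$-periodic in each variable, such that
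\begin{enumerate}[{\rm(i)}]
\item $\sigma(0)=1$ and $\sigma^2\le1-c_\sigma a$ for some $c_\sigma>0$;
\item $\sigma(2^{-i}\pi e_1)\ne0$ for $i=0,1,2,\dots$.
\end{enumerate}
\end{assumptions}

\begin{rmrk}\label{rem:jacobi}
For $\nu\ge1$ damped Jacobi steps we have $\sigma=(1-\tau a)^\nu$, and (i) means $0<\tau<2/\max a$. Since $a(\pi e_1)=4$ and $a(2^{-i}\pi e_1)\le2$ for $i\ge1$, condition (ii) excludes only $\tau=\frac14$. For $\beta=0$ and $d\ge2$ this value already violates (i). In that case \emph{every} $\nu$ and \emph{every} damping parameter $\omega=2d\tau\in(0,1)$ is covered.
\end{rmrk}

Assumptions \ref{ass:smoother} are in force until the end of Section \ref{sec:lower}. There, constants, including those in $\lesssim$, $\sim$, and $O(\cdot)$, depend only on $d,\beta,\sigma$ and on the integers $m,r$ once these are fixed.

\subsubsection{Aliasing and Convergence in the Energy Norm}

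With $\ph(\theta)=\prod_i\cos^2(\theta_i/2)$ and $\theta=\pi h_j\kappa$, comparing values at even and odd grid points gives
\begin{equation}\label{eq:alias}
 P_j\varphi_{j-1,\kappa}=\sum_{\epsilon\in\{0,1\}^d}\ph(\theta+\pi\epsilon)\,\varphi_{j,\kappa+2^j\epsilon}.
\end{equation}
We set $M_j:=A_j^{1/2}B_jA_j^{1/2}$ and $U_j:=A_j^{1/2}P_jA_{j-1}^{-1/2}$. Then \eqref{eq:vcycle} reads
\begin{equation}\label{eq:Mrec}
 M_1=I,\qquad M_j=I-S_j^2+S_jU_jM_{j-1}U_j^*S_j .
\end{equation}
The next lemma is classical; its last part is the argument of \cite{BH}.

\begin{lmm}\label{lem:classical}
We have $\norm{P_j}\le1$, $\norm{U_j}\le1$, and
\begin{equation}\label{eq:approx}
 \norm{A_j^{-1}P_j-P_jA_{j-1}^{-1}}+\norm{A_j^{-1}-P_jA_{j-1}^{-1}P_j^*}\lesssim h_j^2 .
\end{equation}
Moreover, $0\le I-M_j\le\rho I$ with $\rho<1$ independent of $j$.
\end{lmm}

\begin{proof}
For $\kappa\in\{1,\dots,2^{j-1}-1\}^d$, the groups of modes on the right of \eqref{eq:alias} together form an orthonormal system. The remaining basis modes lie in $\ker P_j^*$ and have eigenvalues $\gtrsim h_j^{-2}$. The first two bounds thus follow from $\sum_\epsilon\ph(\theta+\pi\epsilon)=1$ and
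\[
 4\sum_\epsilon(\ph^2a)(\theta+\pi\epsilon)=4\sum_i\sin^2\theta_i\prod_{l\ne i}\Bigl(1-\frac{2+\beta}4\sin^2\theta_l\Bigr)\le a(2\theta).
\]
For $\theta\in(0,\frac\pi2)^d$ we have $\ph(\theta)=1+O(\abs\theta^2)$ and $a(\theta)^{-1}-4a(2\theta)^{-1}=O(1)$. For $\epsilon\neq0$ we have $\ph(\theta+\pi\epsilon)\lesssim\abs\theta^2$ and $a(\theta+\pi\epsilon)\sim1$. Hence $A_j^{-1}P_j-P_jA_{j-1}^{-1}$ and $A_j^{-1}(I-P_jP_j^*)$ are $O(h_j^2)$ on each group, which gives \eqref{eq:approx}.

In particular, $0\le I-U_jU_j^*\le Ch_j^2A_j$. Put $\rho=C/(C+c_\sigma)$. If $0\le I-M_{j-1}\le\rho I$, then \eqref{eq:Mrec} yields
\[
 0\le I-M_j\le S_j\bigl((1-\rho)(I-U_jU_j^*)+\rho I\bigr)S_j\le\max\bigl\{(1-\rho)Ca+\rho\sigma^2\bigr\}I\le\rho I .\qedhere
\]
\end{proof}

\section{The V-Cycle on a Tree of Frequencies}\label{sec:tree}

\subsection{Factorization of the Resolvent}

A \emph{node} on level $j\in\{1,\dots,J\}$ is a pair $n=(j,\kappa)$, where $\kappa\in(\Z/2^{j+1}\Z)^d$ and all $\kappa_i\equiv1\pmod4$. Its \emph{children} are the $2^d$ nodes $(j+1,\kappa')$ with $\kappa'\equiv\kappa\pmod{2^{j+1}}$. This defines a tree with its root on level $1$ and its leaves on level $J$. We write $n\prec n'$ if $n'$ is a proper descendant of $n$.

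Each node carries the mode $\varphi_n=\varphi_{j,\kappa}$, the frequency $\theta_n=\pi h_j\kappa$, and the eigenvalue $\lambda_n=h_j^{-2}a(\theta_n)$. The congruence modulo $4$ ensures that the modes on each level are orthonormal. By \eqref{eq:symbol} we have $\lambda_n\sim\dist(\kappa,2^{j+1}\Z^d)^2$, and therefore
\begin{equation}\label{eq:monotone}
 \lambda_{n'}\gtrsim\lambda_n\quad\text{whenever }n\preceq n'.
\end{equation}
The nodes $o_j=(j,(1,\dots,1))$ play a special role. We put $o=o_J$, so that $\varphi_o$ is the lowest eigenfunction of $A$.

Let $\chi=\sigma\ph$. For a child $c$ of $n$, define
\[
 t_c=\chi(\theta_c)(\lambda_c/\lambda_n)^{1/2},\qquad w_c=\chi(\theta_c)\lambda_c/\lambda_n .
\]
These are the factors by which interpolation followed by smoothing transfers amplitudes in the energy norm and in the residual norm, respectively. Indeed, \eqref{eq:alias} gives $S_{j+1}U_{j+1}\varphi_n=\sum_ct_c\varphi_c$, and so $\sum_ct_c^2\le1$. We denote products over the nodes $l$ with $n\prec l\preceq n'$ by $t_{(n,n']}$ and $w_{(n,n']}$. Then
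\begin{equation}\label{eq:tw}
 t_{(n,n']}=(\lambda_n/\lambda_{n'})^{1/2}\,w_{(n,n']}.
\end{equation}

Let $v_z=\varphi_z$ for leaves $z$, and let $v_n=\sum_ct_cv_c$ otherwise, so that $\norm{v_n}\le1$. Let $\mu_n=1-\sigma(\theta_n)^2$, except that $\mu_n=1$ at the root. The span of the leaf modes is invariant under $M:=M_J$, and unrolling \eqref{eq:Mrec} shows that on this span
\begin{equation}\label{eq:Mtree}
 M=\sum_n\mu_n\,v_nv_n^* .
\end{equation}
Let $\Pi_n$ be the orthogonal projector onto the span of the leaf modes below $n$. We define
\[
 M_n=\sum_{l\succeq n}\mu_lv_lv_l^*,\qquad M_n'=M_n-\mu_nv_nv_n^*,\qquad \alpha_n=\mu_n\norm{v_n}^2\in[0,1].
\]
Then $0\le M_n'\le M_n\le I$, and $M_n'$ is the orthogonal direct sum of the $M_c$ over the children of $n$. In what follows $\zeta$ is complex with $\abs\zeta\le\frac14$, and $\ip\cdot\cdot$ is extended bilinearly.

\begin{prpstn}\label{prop:product}
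There are holomorphic functions $g_n$ with
\begin{equation}\label{eq:gn}
 \abs{g_n(\zeta)-\alpha_n\zeta}\le3\alpha_n\abs\zeta^2
\end{equation}
for which the following statements hold.
\begin{enumerate}[{\rm(i)}]
\item For every leaf $z\succeq n$,
\begin{equation}\label{eq:leafformula}
 \ip{\varphi_z}{(I-\zeta M_n)^{-1}v_n}=t_{(n,z]}\exp\Bigl(\sum_{n\preceq l\preceq z}g_l(\zeta)\Bigr).
\end{equation}
\item Let $b=o_i$ with $i<J$. There is a holomorphic $\psi_b$ with $\abs{\psi_b}\le2i$ and $\abs{\psi_b(0)}\ge\mu_b\abs{t_{(b,o]}}$ such that, whenever $n\succ b$ and $n\not\succeq o_{i+1}$,
\begin{equation}\label{eq:branchformula}
 \Pi_n(I-\zeta M)^{-1}\varphi_o=\zeta\,\psi_b(\zeta)\,t_{(b,n]}\exp\Bigl(\sum_{b\prec l\prec n}g_l(\zeta)\Bigr)(I-\zeta M_n)^{-1}v_n .
\end{equation}
\end{enumerate}
\end{prpstn}

\begin{proof}
Let $\gamma_n(\zeta)=\mu_n\ip{v_n}{(I-\zeta M_n')^{-1}v_n}$. Then $\abs{\gamma_n}\le\frac43\alpha_n$ and $\abs{\gamma_n-\alpha_n}\le\frac43\alpha_n\abs\zeta$. We put $g_n=-\log(1-\zeta\gamma_n)$. Since $\abs{\log(1-x)+x}\le\frac34\abs x^2$ for $\abs x\le\frac13$, we obtain \eqref{eq:gn}. The Sherman--Morrison formula gives
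\begin{equation}\label{eq:SM}
 (I-\zeta M_n)^{-1}v_n=e^{g_n}(I-\zeta M_n')^{-1}v_n=e^{g_n}\sum_ct_c(I-\zeta M_c)^{-1}v_c ,
\end{equation}
where for a leaf the last sum is replaced by $\varphi_n$. Iterating \eqref{eq:SM} proves (i).

For (ii), let $y=(I-\zeta M)^{-1}\varphi_o$ and let $c\ne o_{i+1}$ be a child of $b$. We apply $\Pi_c$ to the equation $y=\varphi_o+\zeta My$. In \eqref{eq:Mtree}, only the nodes $l\succeq c$ and $l\preceq b$ contribute. For the latter, $\Pi_cv_l=t_{(l,b]}t_cv_c$. Thus
\[
 (I-\zeta M_c)\Pi_cy=\zeta\psi_b(\zeta)t_cv_c,\qquad \psi_b(\zeta):=\sum_{l\preceq b}\mu_l\,t_{(l,b]}\ip{v_l}{y}.
\]
Now \eqref{eq:branchformula} follows by iterating \eqref{eq:SM}. The sum defining $\psi_b$ has $i$ terms, each of modulus at most $\frac43$. Finally, $\psi_b(0)=t_{(b,o]}\sum_{l\preceq b}\mu_lt_{(l,b]}^2$.
\end{proof}

\subsection{Paths of Large Total Weight}\label{ssec:paths}

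A set $D\subseteq\{2,\dots,J\}$ determines a path from the root to a leaf by
\[
 n_j(D)=\bigl(j,(\kappa_j(D),1,\dots,1)\bigr),\qquad \kappa_j(D)=1+\sum_{i\in D,\ i\le j}2^i .
\]
Along this path the frequency is halved at each level $j\notin D$. At each level $j\in D$ it is halved and then shifted by $\pi e_1$. Given $\ell_0\in\N$, we call $D$ \emph{admissible} if distinct elements of $D\cup\{0\}$ differ by more than $\ell_0$.

\begin{lmm}\label{lem:paths}
There exist $\ell_0\in\N$ and $c_0\in(0,1)$ such that for every admissible $D$, with $n_j=n_j(D)$ and $\kappa_j=\kappa_j(D)$, the following hold:
\begin{enumerate}[{\rm(i)}]
\item $\lambda_{n_j}\sim\kappa_j^2$ for all $j$;
\item $\abs{w_{(n_i,n_j]}}\ge c_0^{\,1+\#(D\cap(i,j])}$ for $\ell_0\le i<j\le J$;
\item $\alpha_{n_j}\ge c_0$ for $j\in D$;
\item $\sigma(\delta)-\sigma(\pi e_1+\delta)\ge c_0$ for $\abs\delta_\infty\le\pi2^{-\ell_0}$.
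\end{enumerate}
\end{lmm}

\begin{proof}
We have $\abs\chi\le1$ and $\chi(\theta)=1+O(\abs\theta^2)$. Hence $\Phi(\theta)=\prod_{i\ge1}\abs{\chi(2^{-i}\theta)}$ is continuous, with $\Phi(0)=1$. By Assumptions \ref{ass:smoother}, $\Phi(\pi e_1)>0$ and $0<\abs{\sigma(\pi e_1)}<1$. We choose $\ell_0$ so large that
\[
 \Phi(\delta),\quad\Phi(\pi e_1+\delta),\quad\abs{\sigma(\pi e_1+\delta)},\quad1-\sigma(\pi e_1+\delta)^2,\quad\sigma(\delta)-\sigma(\pi e_1+\delta)
\]
have a positive lower bound for $\abs\delta_\infty\le\pi2^{-\ell_0}$. This gives (iv).

Write $\theta^j=\pi2^{-j}(\kappa_j,1,\dots,1)$. For $j\in D$, admissibility implies $\kappa_{j-1}\le2^{j-\ell_0}$. Thus
\begin{equation}\label{eq:delta}
 \theta^j=\pi e_1+\delta,\qquad \abs\delta_\infty=\delta_1=\pi2^{-j}\kappa_{j-1}\le\pi2^{-\ell_0}.
\end{equation}
In particular all $\theta^j$ lie in $(0,\frac32\pi]^d$, and (i) follows from \eqref{eq:symbol}.

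In the situation of \eqref{eq:delta} we have $\abs{\chi(\theta^j)}\gtrsim\delta_1^2$. By (i), $\lambda_{n_j}/\lambda_{n_{j-1}}\gtrsim4^j/\kappa_{j-1}^2=\pi^2/\delta_1^2$. Hence $\abs{w_{n_j}}\gtrsim1$ for $j\in D$.

Next let $i\ge\ell_0$ and suppose that $(i,j]$ contains no element of $D$. Then $\kappa_i=\kappa_j$, so that $\lambda_{n_i}\sim\lambda_{n_j}$. Let $i'$ be the largest element of $D\cup\{\ell_0\}$ with $i'\le i$. The frequencies $\theta^l$, $i<l\le j$, equal $2^{i'-l}\theta^{i'}$, and therefore
\[
 \abs{w_{(n_i,n_j]}}=\frac{\lambda_{n_j}}{\lambda_{n_i}}\prod_{i<l\le j}\abs{\chi(\theta^l)}\gtrsim\Phi(\theta^{i'})\gtrsim1 .
\]
A general interval containing $s$ elements of $D$ splits into $s$ single steps of the first kind and at most $s+1$ intervals of the second kind. This proves (ii) for sufficiently small $c_0$.

Finally, let $j\in D$ and $z=n_J(D\cap[1,j])$. Then $\mu_{n_j}\gtrsim1$ by \eqref{eq:delta}. Moreover, $\norm{v_{n_j}}\ge\abs{t_{(n_j,z]}}\gtrsim1$ by \eqref{eq:tw}, (i), and (ii). This gives (iii).
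\end{proof}

Each element of $D$ thus costs only a fixed factor in the weight $w$, wherever it is placed. We can compensate for this factor by allowing many positions. Fix $m\in\N$, where $m=1$ will suffice except in Section \ref{ssec:Lp}. For large $J$, set
\[
 \ell=\ell_0+m,\quad N=\lceil4m/c_0^2\rceil,\quad L=\ell N,\quad Q=\lfloor J/(2L)\rfloor-1,\quad j_*=(Q+1)L\le J/2 .
\]
Let $\cD$ be the family of all sets $D$ that consist of exactly one element from each of the blocks
\[
 \{iL+\ell,\ iL+2\ell,\ \dots,\ iL+N\ell\},\qquad i=1,\dots,Q .
\]
These sets are admissible, and the $N^Q$ nodes $n_{j_*}(D)$ are distinct. Furthermore,
\begin{equation}\label{eq:count}
 \#\cD\cdot c_0^{2Q}\ge(4m)^Q,\qquad 2^Q\gtrsim h^{-1/(2L)} .
\end{equation}
The path of $D\in\cD$ leaves the path of $o$ at the node $b=b(D):=o_{\min D-1}$, whose level lies in $[L,2L)$. Proposition \ref{prop:product}(ii), \eqref{eq:tw}, and Lemma \ref{lem:paths} for the empty set therefore yield
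\begin{equation}\label{eq:psi}
 \lambda_b\sim\lambda_o\sim1,\qquad \abs{\psi_b(0)}\gtrsim1,\qquad \sup_{\abs\zeta\le1/4}\abs{\psi_b(\zeta)}\lesssim1 .
\end{equation}

\subsection{Exclusion of Cancellation}

For a polynomial $q(x)=\sum_iq_ix^i$ we write $\abs q_1=\sum_i\abs{q_i}$. We show next that no polynomial of moderate degree can nearly annihilate $v_n$. The reason is that the functions in \eqref{eq:leafformula} oscillate too often to be close to rational functions of low degree.

\begin{lmm}\label{lem:rational}
Let $k\ge1$ and $\alpha\ge151k$. Let $g$ be holomorphic for $\abs\zeta\le\frac14$ with $\abs{g(\zeta)-\alpha\zeta}\le3\alpha\abs\zeta^2$. Then all polynomials $q,\tilde q$ of degree less than $k$ satisfy
\[
 \sup_{\abs\zeta\le1/4}\abs{q(\zeta)e^{g(\zeta)}-\tilde q(\zeta)}\ge e^{-2\alpha}\abs q_1 .
\]
\end{lmm}

\begin{proof}
Denote the supremum by $\eta$, and let $0\le j<2k$. Since $\pi j\le\alpha/24$, on the circle $\abs\zeta=\frac1{12}$ we have
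\[
 \abs{\alpha\zeta-\mathrm i\pi j}\ge\alpha/24>\alpha/48\ge\abs{g(\zeta)-\alpha\zeta}.
\]
By Rouch\'e's theorem there is $\zeta_j$ with $\abs{\zeta_j}<\frac1{12}$ and $g(\zeta_j)=\mathrm i\pi j$. As $\abs g\le\alpha/2$ for $\abs\zeta\le\frac14$, Cauchy's estimate gives $\abs{g'}\le3\alpha$ for $\abs\zeta\le\frac1{12}$. Hence $\abs{\zeta_j-\zeta_{j'}}\ge\abs{j-j'}/\alpha$.

We have $\abs{q-\tilde q}\le\eta$ at the $k$ points with even $j$, and $\abs{q+\tilde q}\le\eta$ at the $k$ points with odd $j$. For either set of points, the $i$-th Lagrange basis polynomial, $0\le i<k$, has $\abs\cdot_1$-norm at most $\alpha^{k-1}/(i!\,(k-1-i)!)$. These bounds sum to $(2\alpha)^{k-1}/(k-1)!\le e^{2\alpha}$. Thus $\abs{q\pm\tilde q}_1\le e^{2\alpha}\eta$, and the claim follows.
\end{proof}

\begin{prpstn}\label{prop:nocancel}
There is $C_1\ge1$ with the following property. Let $D\in\cD$, $n=n_{j_*}(D)$, and $1\le k\le c_0J/(304\ell)$. Then every polynomial $q$ of degree less than $k$ satisfies
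\[
 \norm{q(M_n)v_n}\ge C_1^{-k}\abs q_1 .
\]
\end{prpstn}

\begin{proof}
Let $K=\lceil151k/c_0\rceil$, so that $K\ell\le J/2$. The set $D'=D\cup\{j_*+\ell,\dots,j_*+K\ell\}$ is admissible, and its path runs through $n$ to the leaf $z=n_J(D')$. By \eqref{eq:leafformula},
\[
 \ip{\varphi_z}{(I-\zeta M_n)^{-1}v_n}=Te^{g(\zeta)},\qquad T=t_{(n,z]},
\]
where $\abs{g-\alpha\zeta}\le3\alpha\abs\zeta^2$ with $\alpha=\sum_{n\preceq l\preceq z}\alpha_l$.

Lemma \ref{lem:paths}(iii) gives $\alpha\ge c_0K\ge151k$. Beyond level $j_*+K\ell$ the frequency is halved in each step, and $\alpha_l\le\mu_l\lesssim\abs{\theta_l}^2$. Hence also $\alpha\le K\ell+O(1)\lesssim k$. Since $\kappa_{j_*}(D)\ge2^{j_*-L}$ and $\kappa_J(D')\le2^{j_*+K\ell+1}$, we infer from \eqref{eq:tw} and Lemma \ref{lem:paths} that $\abs T\gtrsim2^{-K\ell}c_0^{K}$.

Let $q^*(\zeta)=\zeta^{k-1}q(1/\zeta)$. The quotient $(q^*(\zeta)-\zeta^{k-1}q(x))/(1-\zeta x)$ is a polynomial in $\zeta$ and $x$, of degree less than $k$ in $\zeta$. Substituting $M_n$ for $x$, we find a polynomial $\tilde q$ of degree less than $k$ with
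\[
 T\bigl(q^*(\zeta)e^{g(\zeta)}-\tilde q(\zeta)\bigr)=\zeta^{k-1}\ip{\varphi_z}{(I-\zeta M_n)^{-1}q(M_n)v_n}.
\]
The right hand side is at most $\frac43\norm{q(M_n)v_n}$ in modulus. Since $\abs{q^*}_1=\abs q_1$, Lemma \ref{lem:rational} yields $\norm{q(M_n)v_n}\ge\frac34\abs Te^{-2\alpha}\abs q_1\ge C_1^{-k}\abs q_1$.
\end{proof}

\section{Lower Bounds for the V-Cycle}\label{sec:lower}

\subsection{Iteration Counts}

Consider any method for $Au=f$ that starts from zero and whose $k$-th iterate satisfies
\begin{equation}\label{eq:krylov}
 u^{(k)}\in\operatorname{span}\{Bf,(BA)Bf,\dots,(BA)^{k-1}Bf\}.
\end{equation}
This includes the stationary V-cycle iteration, preconditioned conjugate gradients, and GMRES with left or right preconditioning. The residual is then $q(AB)f$, where $\deg q\le k$ and $q(0)=1$. We can now state our main result.

\begin{thrm}\label{thm:main}
Let Assumptions \ref{ass:smoother} hold. There exist $\gamma,c>0$ and $J_0$, depending only on $d,\beta,\sigma$, such that for $J\ge J_0$, $1\le k\le cJ$, and every real polynomial $q$ of degree at most $k$,
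\begin{equation}\label{eq:main}
 \norm{q(AB)\varphi_o}\ge h^{-\gamma}\abs{q-q(0)}_1 .
\end{equation}
For these $J$ and $k$, and for $f=\prod_i\sin(\pi x_i)$, this has the following consequences.
\begin{enumerate}[{\rm(i)}]
\item Every iterate of the form \eqref{eq:krylov} satisfies $\norm{f-Au^{(k)}}\ge(1+h^\gamma)^{-1}\norm f$.
\item For the stationary iteration and for preconditioned conjugate gradients,
\[
 \norm{f-Au^{(k)}}\ge(2^k-1)h^{-\gamma}\norm f .
\]
\item The error operator satisfies $\norm{E^k}\ge(2^k-1)h^{-\gamma}$.
\end{enumerate}
\end{thrm}

\begin{rmrk}\label{rem:sharp}
Lemma \ref{lem:classical} and $\norm A\norm{A^{-1}}\lesssim h^{-2}$ give $\norm{E^k}\lesssim h^{-1}\rho^k$. The number of cycles required to halve the Euclidean residual, or the $L_2$-error, is therefore of exact order $\log(1/h)$ in the worst case.
\end{rmrk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
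We use the family $\cD$ with $m=1$. Fix $D\in\cD$, and let $b=b(D)$ and $n=n_{j_*}(D)$. Write
\[
 G(\zeta):=\psi_b(\zeta)\exp\Bigl(\sum_{b\prec l\prec n}g_l(\zeta)\Bigr)=\sum_{i\ge0}G_i\zeta^i .
\]
Comparing coefficients in \eqref{eq:branchformula} gives $\Pi_nM^s\varphi_o=t_{(b,n]}\sum_{i+j=s-1}G_iM_n^jv_n$ for all $s\geq0$. Hence
\begin{equation}\label{eq:qD}
 \Pi_nq(M)\varphi_o=t_{(b,n]}\,q^D(M_n)v_n,\qquad q^D(x):=\sum_{j=0}^{k-1}x^j\sum_{i\ge0}G_i\,q_{i+j+1}.
\end{equation}

We first bound $q^D$ from below. With $1/G=\sum_iH_i\zeta^i$, the triangular system in \eqref{eq:qD} is inverted by $q_{j+1}=\sum_iH_i\,q^D_{i+j}$. Thus $\abs{q-q(0)}_1\le\abs{q^D}_1\sum_{i<k}\abs{H_i}$. By \eqref{eq:psi} there is a radius $R\in(0,\frac14]$, independent of $J$ and $D$, such that $\abs{\psi_b}\gtrsim1$ for $\abs\zeta\le R$ and $e^{2R}\le2^{1/(8L)}$. By \eqref{eq:gn}, on this disc we have $\abs{1/G}\lesssim e^{2JR}\le h^{-1/(8L)}$. Cauchy's estimates now yield
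\begin{equation}\label{eq:qDlower}
 \abs{q^D}_1\gtrsim R^kh^{1/(8L)}\abs{q-q(0)}_1 .
\end{equation}

Next we sum over $D$. The projectors $\Pi_n$ belonging to different $D$ have orthogonal ranges, and $AB=A^{1/2}MA^{-1/2}$. Using \eqref{eq:monotone}, \eqref{eq:qD}, and \eqref{eq:tw}, we obtain
\[
 \norm{q(AB)\varphi_o}^2=\lambda_o^{-1}\norm{A^{1/2}q(M)\varphi_o}^2
 \gtrsim\sum_{D\in\cD}\lambda_n\norm{\Pi_nq(M)\varphi_o}^2
 =\sum_{D\in\cD}\lambda_b\,w_{(b,n]}^2\norm{q^D(M_n)v_n}^2 .
\]
Lemma \ref{lem:paths} gives $\abs{w_{(b,n]}}\ge c_0^{Q+1}$. For $c\le c_0/(304\ell)$ we may apply Proposition \ref{prop:nocancel}. Together with \eqref{eq:count} and \eqref{eq:qDlower}, it gives
\[
 \norm{q(AB)\varphi_o}\gtrsim h^{-3/(8L)}(R/C_1)^k\abs{q-q(0)}_1 .
\]
We decrease $c$ so that $(R/C_1)^{c}\ge2^{-1/(16L)}$. Then \eqref{eq:main} holds with $\gamma=1/(4L)$ for all large $J$.

For (i), let $q(0)=1$ and $\eta=\abs{q-1}_1$. Since $\norm M\le1$,
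\[
 \norm{q(AB)\varphi_o}\ge\ip{q(AB)\varphi_o}{\varphi_o}=\ip{q(M)\varphi_o}{\varphi_o}\ge1-\eta .
\]
It remains to note that $\max\{1-\eta,h^{-\gamma}\eta\}\ge(1+h^\gamma)^{-1}$.

By (i), conjugate gradients do not terminate within $k$ steps. For both methods in (ii) we thus have $q(x)=\prod_{i=1}^k(1-x/\vartheta_i)$, where the $\vartheta_i\in(0,1]$ are all equal to one or are Ritz values of $M$, respectively. Hence $\abs{q-1}_1\ge2^k-1$. Finally, (iii) follows from (ii), because $E^k$ is the adjoint of $(I-AB)^k$.
\end{proof}

\begin{rmrk}\label{rem:small}
The theorem is an asymptotic statement, and the growth can be very slow. For illustration, let $d=1$ and take one Jacobi step with $\omega=\frac23$. Then $A_jS_jP_jA_{j-1}^{-1}$ inserts $x_i+x_{i+1}$ between neighboring values $x_i,x_{i+1}$ and multiplies all values by $\frac23$. It transforms the pair $h_j(\sum x_i^2,\sum x_ix_{i+1})$ from one level to the next by the matrix $\frac29\bigl(\begin{smallmatrix}3&2\\2&2\end{smallmatrix}\bigr)$, whose largest eigenvalue is $(5+\sqrt{17})/9\approx1.014$. Rates of this size are consistent with the mesh independence usually reported in experiments.
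\end{rmrk}

\subsection{Errors in $L_p$}\label{ssec:Lp}

For a fixed number $r$ of cycles, Proposition \ref{prop:product} determines individual Fourier coefficients to leading order.

\begin{lmm}\label{lem:leading}
Fix $r\ge1$ and let $J$ be large. Let $D\in\cD$, $b=b(D)$, and let $n\succeq n_{j_*}(D)$ be a node on level $J-1$. There is a number $\Gamma_n$ with $\abs{\Gamma_n}\gtrsim1$ such that every child $z$ of $n$ satisfies
\[
 \ip{\varphi_z}{(I-M)^r\varphi_o}=t_{(b,z]}\,\Gamma_n\bigl(1+O(1/J)\bigr).
\]
\end{lmm}

\begin{proof}
By \eqref{eq:branchformula}, $\ip{\varphi_z}{M^s\varphi_o}$ is $t_{(b,z]}$ times the coefficient of $\zeta^{s-1}$ in
\[
 G(\zeta)=\psi_b(\zeta)(1-\zeta\mu_z)^{-1}\exp\Bigl(\sum_{b\prec l\preceq n}g_l(\zeta)\Bigr).
\]
Let $\alpha=\sum_{b\prec l\preceq n}\alpha_l$. Lemma \ref{lem:paths}(iii) gives $\alpha\ge c_0Q\gtrsim J$. By \eqref{eq:gn} and \eqref{eq:psi}, we have $G(\xi/\alpha)=\psi_b(0)(e^\xi+O(1/\alpha))$ for $\abs\xi=1$. The coefficient of $\zeta^i$ in $G$ is therefore $\psi_b(0)\alpha^i(1/i!+O(1/\alpha))$. In the binomial expansion of $(I-M)^r$ the highest power thus dominates, and the claim holds with $\Gamma_n=(-1)^r\psi_b(0)\alpha^{r-1}/(r-1)!$.
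\end{proof}

\begin{thrm}\label{thm:Lp}
Let Assumptions \ref{ass:smoother} hold and let $1\le p<\infty$. There is $\gamma_p>0$ such that for every fixed $r\ge1$ and all sufficiently large $J$, some $y\in V_J\setminus\{0\}$ satisfies
\[
 \norm{E^ry}_{L_p}\ge\norm{E^ry}_{L_1}\ge h^{-\gamma_p}\norm y_{L_p}.
\]
\end{thrm}

\begin{proof}
We use $\cD$ with an integer $m\ge p/2$. For $D\in\cD$ let $z=n_J(D)$ and $y_D=\ip{\varphi_z}{(E^*)^r\varphi_o}$, and put $y=\sum_Dy_D\varphi_z$. Since $E^*=A^{1/2}(I-M)A^{-1/2}$, Lemma \ref{lem:leading} and \eqref{eq:tw} give $\abs{y_D}\gtrsim\abs{w_{(b,z]}}\ge c_0^{Q+1}$. By \eqref{eq:count},
\begin{equation}\label{eq:ylower}
 \norm y\gtrsim(4m)^{Q/2},\qquad 2^{d/2}\norm{E^ry}_{L_1}\ge\ip{E^ry}{\varphi_o}=\norm y^2 .
\end{equation}

To estimate $\norm y_{L_{2m}}$ we count representations, as is customary for lacunary series \cite{Ru}. We have $\abs{y(x)}\le2^{d/2}\abs{Y(x_1)}$, where $Y(x_1)=\sum_Dy_De^{\mathrm i\pi\kappa_J(D)x_1}$. The frequencies of $Y^m$ are the sums $\kappa_J(D_1)+\dots+\kappa_J(D_m)$. For large $J$ they are less than $2^{J+1}$.

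All elements of the sets $D$ are multiples of $\ell$, and $m<2^\ell$. After subtracting $m$ from such a sum, its digits in base $2^\ell$ therefore determine how often each position was chosen. Hence each frequency arises from at most $(m!)^Q$ tuples $(D_1,\dots,D_m)$. Parseval's identity on the grid $h\Z/2\Z$ and the Cauchy--Schwarz inequality give
\[
 \norm y_{L_{2m}}^{2m}\lesssim h\sum_{x_1\in h\Z/2\Z}\abs{Y(x_1)^m}^2\le2(m!)^Q\norm y^{2m}.
\]
Thus $\norm y_{L_p}\lesssim m^{Q/2}\norm y$. With \eqref{eq:ylower} we obtain $\norm{E^ry}_{L_1}\gtrsim2^Q\norm y_{L_p}$. By \eqref{eq:count}, we may take $\gamma_p=1/(4L)$.
\end{proof}

\subsection{Full Multigrid}\label{ssec:fmg}

Given $f_J\in V_J$, set $f_{j-1}=P_j^*f_j$ and $u_j=A_j^{-1}f_j$. Full multigrid starts with $\tilde u_1=u_1$. It obtains $\tilde u_j$ by applying $r$ V-cycles on level $j$ to an interpolant of $\tilde u_{j-1}$. We allow any linear interpolation operators here, of arbitrarily high order.

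For $\beta=\frac23$ and $f\in L_2(\Omega)$, let $f_J$ be $h^{-d}$ times the finite element load vector, and identify grid functions with their multilinear interpolants. Then $u_J$ is the Galerkin approximation of the solution $u$ of \eqref{eq:poisson}, and $\norm{u-u_J}_{L_2(\Omega)}\lesssim h^2\norm f_{L_2(\Omega)}$.

\begin{thrm}\label{thm:fmg}
Let Assumptions \ref{ass:smoother} hold. There is $\gamma>0$ such that for every fixed $r\ge1$ and all sufficiently large $J$, some $f_J\ne0$ satisfies
\begin{equation}\label{eq:fmg}
 \norm{u_J-\tilde u_J}\ge h^{2-\gamma}\norm{f_J}.
\end{equation}
If $\beta=\frac23$, then for each $r$ there is a single $f\in L_2(\Omega)$ with
\[
 \limsup_{J\to\infty}\,h_J^{-2+\gamma/2}\norm{u-\tilde u_J}_{L_2(\Omega)}=\infty .
\]
\end{thrm}

\begin{proof}
Suppose that $P_J^*f_J=0$. Then $\tilde u_{J-1}=0$, and so $u_J-\tilde u_J=E^rA^{-1}f_J$. Since $E^rA^{-1}$ is self-adjoint,
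\begin{equation}\label{eq:fmgdual}
 \norm{u_J-\tilde u_J}\ge\lambda_o^{-1}\abs{\ip{f_J}{E^r\varphi_o}} .
\end{equation}
We construct such an $f_J$ from the family $\cD$ with $m=1$. For $D\in\cD$ let $D'=D\cup\{J-\ell\}$, which is admissible for large $J$. Put $n=n_{J-1}(D')$, and consider its two children $z=n_J(D')$ and $z'=n_J(D'\cup\{J\})$. Their frequencies are $\delta$ and $\pi e_1+\delta$, where $\pi2^{-\ell}\le\delta_1=\abs\delta_\infty\le\pi2^{-\ell_0}$. In particular $\ph(\theta_z)\ph(\theta_{z'})\gtrsim1$. By \eqref{eq:alias}, the vectors
\[
 \xi_D=\ph(\theta_{z'})\varphi_z-\ph(\theta_z)\varphi_{z'}
\]
lie in $\ker P_J^*$. They are mutually orthogonal and have norm at most one.

We have $E=A^{-1/2}(I-M)A^{1/2}$. For $l\in\{z,z'\}$, Lemma \ref{lem:leading} and \eqref{eq:tw} therefore give
\[
 \ip{\varphi_l}{E^r\varphi_o}=\sigma(\theta_l)\ph(\theta_l)\,W_D\bigl(1+O(1/J)\bigr),\qquad W_D:=(\lambda_o\lambda_b)^{1/2}\lambda_n^{-1}w_{(b,n]}\Gamma_n .
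\]
Here $\abs{W_D}\gtrsim h^2c_0^Q$, since $\lambda_n\lesssim h^{-2}$. It follows that
\[
 \eta_D:=\ip{\xi_D}{E^r\varphi_o}=\ph(\theta_z)\ph(\theta_{z'})W_D\bigl(\sigma(\theta_z)-\sigma(\theta_{z'})+O(1/J)\bigr),
\]
and Lemma \ref{lem:paths}(iv) shows that $\abs{\eta_D}\gtrsim h^2c_0^Q$. For $f_J=\sum_D\eta_D\xi_D$, we conclude from \eqref{eq:fmgdual} and \eqref{eq:count} that
\[
 \norm{u_J-\tilde u_J}\gtrsim\sum_D\eta_D^2\ge\Bigl(\sum_D\eta_D^2\Bigr)^{1/2}\norm{f_J}\gtrsim h^{2-1/(2L)}\norm{f_J}.
\]
This proves \eqref{eq:fmg} with $\gamma=1/(4L)$.

Let $\beta=\frac23$. The mass matrix divided by $h^d$ has its spectrum in $[3^{-d},1]$. Hence $\norm\cdot$ is uniformly equivalent to the $L_2(\Omega)$-norm on the finite element space, and every $f_J$ is the load of some $f$ with $\norm f_{L_2(\Omega)}\lesssim\norm{f_J}$. By \eqref{eq:fmg}, the linear operators $f\mapsto h_J^{-2+\gamma/2}(u_J-\tilde u_J)$ on $L_2(\Omega)$ have unbounded norms. The uniform boundedness principle and the estimate for $u-u_J$ complete the proof.
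\end{proof}

\section{Uniform Convergence under Full Regularity}\label{sec:upper}

We now determine what remains true. This requires no Fourier analysis, and we replace the model problem by the following general setting. The V-cycle is still given by \eqref{eq:vcycle}.

\begin{assumptions}\label{ass:general}
Let $V_j$ be finite-dimensional Hilbert spaces, let $A_j$ be self-adjoint and positive definite on $V_j$, and let $P_j\colon V_{j-1}\to V_j$ be linear. With numbers $\Lambda_j=4^j\Lambda_0\ge\norm{A_j}$ we require:
\begin{enumerate}[{\rm(i)}]
\item $\norm{P_j}\le1$ and $P_j^*A_jP_j\le A_{j-1}$;
\item $\norm{A_j^{-1}-P_jA_{j-1}^{-1}P_j^*}\le C_A/\Lambda_j$ and $\norm{A_j^{-1}P_j-P_jA_{j-1}^{-1}}\le C_A/\Lambda_j$;
\item $S_j=(I-A_j/\Lambda_j)^{\nu_j}$ with integers $\nu_j\ge1$.
\end{enumerate}
\end{assumptions}

By Lemma \ref{lem:classical}, this covers the model problem with Jacobi smoothing and $\tau\le1/\max a$. It also covers nested conforming finite element spaces with the $L_2$ inner product, on quasi-uniform meshes of size $\sim2^{-j}$ in a convex polytope. In that case $P_j$ is the inclusion, and the first bound in (ii) is the standard approximation property \cite{Ha}. The second bound follows from the first because $P_j^*P_j=I$.

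\subsection{Error Control in $L_2$}

\begin{thrm}\label{thm:upper}
Under Assumptions \ref{ass:general},
\begin{equation}\label{eq:upper}
 \norm{E_J}^2\le\prod_{j=2}^J\bigl(1+C_A^2\nu_j^{-2}\bigr)-1 .
\end{equation}
\end{thrm}

\begin{rmrk}
For constant $\nu_j=\nu$ this gives $\norm{E_J}\le h^{-C/\nu^2}$ with $h=2^{-J}$. By Theorem \ref{thm:main}, the positive exponent cannot be removed. The bound also shows that $\norm{E_J}<1$ as long as $J\le\nu^2/(2C_A^2)$.
\end{rmrk}

\begin{proof}
Fix $x\in V_J$. Let $r_J=S_Jx$ and $r_{j-1}=S_{j-1}P_j^*r_j$ be the residuals after pre-smoothing. Let $y_J=E_J^*x$ and $y_{j-1}=E_{j-1}^*P_j^*r_j$ be the residuals after post-smoothing, so that $y_1=0$. Write $X_j=A_j/\Lambda_j$. Taking adjoints in \eqref{eq:vcycle} and using $B_{j-1}=A_{j-1}^{-1}(I-E_{j-1}^*)$, we find
\begin{equation}\label{eq:resrec}
 y_j=S_j\bigl(r_j-A_jP_jA_{j-1}^{-1}(P_j^*r_j-y_{j-1})\bigr)=S_jP_jy_{j-1}+S_jX_jz_j ,
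\end{equation}
where
\[
 z_j=\Lambda_j(A_j^{-1}-P_jA_{j-1}^{-1}P_j^*)r_j-\Lambda_j(A_j^{-1}P_j-P_jA_{j-1}^{-1})y_{j-1}.
\]
By (ii), $\norm{z_j}^2\le2C_A^2(\norm{r_j}^2+\norm{y_{j-1}}^2)$.

For $\mu\in[0,1]$ we have $(1-\mu)^{2\nu}(1+2\nu^2\mu^2)\le1$. Hence, for real $\xi,\eta$, the Cauchy--Schwarz inequality gives $(1-\mu)^{2\nu}(\xi+\mu\eta)^2\le\xi^2+\eta^2/(2\nu^2)$. Applying this to \eqref{eq:resrec} in an eigenbasis of $X_j$ yields
\begin{equation}\label{eq:step}
 \norm{y_j}^2\le\norm{y_{j-1}}^2+C_A^2\nu_j^{-2}\bigl(\norm{r_j}^2+\norm{y_{j-1}}^2\bigr).
\end{equation}
Since $\norm{r_j}\le\norm x$, the quantity $\norm x^2+\norm{y_j}^2$ grows by at most the factor $1+C_A^2\nu_j^{-2}$ on level $j$. This proves \eqref{eq:upper}.
\end{proof}

Increasing the number of smoothing steps on coarse grids is the idea of the variable V-cycle \cite{BP87}. By \eqref{eq:upper}, linear growth is enough for $L_2$.

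\begin{crllr}\label{cor:repair}
Let $\nu\ge11C_A$ be a positive integer. For the cycle with finest level $J$, choose $\nu_j=\nu(J-j+1)$. Then $\norm{E_J}\le\frac18$ for all $J$. Full multigrid with interpolation by $P_j$ and one such cycle per level satisfies
\[
 \norm{u_J-\tilde u_J}\le\frac{C_A}{4\Lambda_J}\norm{f_J}.
\]
For the model problem, its total cost is $O(\dim V_J)$.
\end{crllr}

\begin{proof}
The right hand side of \eqref{eq:upper} is at most $\exp(\pi^2C_A^2/(6\nu^2))-1\le\frac1{64}$. Moreover, $\norm{u_j-P_ju_{j-1}}\le C_A\norm{f_J}/\Lambda_j$, so that
\[
 \norm{u_j-\tilde u_j}\le\tfrac18\bigl(C_A\norm{f_J}/\Lambda_j+\norm{u_{j-1}-\tilde u_{j-1}}\bigr).
\]
The error bound follows by induction. The cost bound follows from $\sum_{i\ge0}(i+1)2^{-di}<\infty$.
\end{proof}

\subsection{Intermediate Sobolev Norms}

Let $\abs v_s=\norm{A_j^{s/2}v}$ on $V_j$. Thus $s=0$ gives the $L_2$-norm, $s=1$ the energy norm, and $s=2$ the norm of the residual. We return to a constant number of smoothing steps. The following proof expands the cycle additively over the levels, a technique used for the energy norm in \cite{Br}.

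\begin{thrm}\label{thm:sobolev}
Let Assumptions \ref{ass:general} hold with $\nu_j=\nu$, and let $0<s<2$. There are $C_s$ and $\nu_s$, depending only on $s$ and $C_A$, such that for $\nu\ge\nu_s$ and all $J$,
\[
 \abs{E_Jv}_s\le\frac{C_s}\nu\abs v_s,\qquad v\in V_J .
\]
\end{thrm}

\begin{rmrk}
In the model problem, Theorem \ref{thm:main} excludes a uniform bound for $s=0$ and $s=2$, whatever the value of $\nu$. Interpolation with $s=1$ then excludes all $s\notin[0,2]$ as well. The range $0<s<2$ is therefore exact.
\end{rmrk}

\begin{proof}
Let $0<t<1$. We shall show that $\abs{E_J^*x}_{-t}\lesssim\nu^{-1}\abs x_{-t}$ for large $\nu$, where constants now depend only on $t$ and $C_A$. By duality this is the assertion for $s=t$. Since $E_J^*=A_JE_JA_J^{-1}$, it is also the assertion for $s=2-t$. The case $s=1$ then follows, because $E_J$ is self-adjoint in the energy inner product and its energy norm equals its spectral radius.

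We keep the notation from the proof of Theorem \ref{thm:upper} and set $\omega_j=\nu/\Lambda_j$. All sums over $j$ run from $2$ to $J$.

We begin with the descent to the coarse grids. By (i), the operators $S_j$ and $P_j^*$ are contractions in $\abs\cdot_0$ and in $\abs\cdot_{-1}$. Also $\norm{S_jA_j^{1/2}}\le\omega_j^{-1/2}$. The linear map $x\mapsto r_j$ thus satisfies $\norm{r_j}\le\norm x$ and $\norm{r_j}\le\omega_j^{-1/2}\abs x_{-1}$. Let $x=\sum_\lambda x_\lambda$ be the spectral decomposition with respect to $A_J$. Splitting this sum at $\lambda=1/\omega_j$ gives
\[
 \norm{r_j}^2\le2\sum_\lambda\min\{1,(\omega_j\lambda)^{-1}\}\norm{x_\lambda}^2 .
\]
Summing geometric series, we obtain $\sum_j\omega_j^t\norm{r_j}^2\lesssim\abs x_{-t}^2$.

Now multiply \eqref{eq:step} by $\omega_j^t=4^{-t}\omega_{j-1}^t$ and sum over $j$. If $\nu$ is so large that $1+C_A^2\nu^{-2}\le2^t$, the terms with $y_{j-1}$ can be absorbed on the left. Hence $\sum_j\omega_j^t\norm{y_j}^2\lesssim\abs x_{-t}^2$, and consequently
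\begin{equation}\label{eq:zsum}
 \sum_j\omega_j^t\norm{z_j}^2\lesssim\abs x_{-t}^2 .
\end{equation}

For the ascent, \eqref{eq:resrec} gives
\[
 E_J^*x=\sum_j\tilde z_j,\qquad \tilde z_j=S_JP_J\cdots S_{j+1}P_{j+1}\,S_jX_jz_j .
\]
We have $\norm{S_jX_jz_j}\le\nu^{-1}\norm{z_j}$ and $\abs{S_jX_jz_j}_{-1}\le\nu^{-1}\omega_j^{1/2}\norm{z_j}$. From (i) and (ii) we infer
\[
 \abs{P_iv}_{-1}\le\norm{A_i^{1/2}P_iA_{i-1}^{-1}v}+C_A\Lambda_i^{-1/2}\norm v\le\abs v_{-1}+C_A\Lambda_i^{-1/2}\norm v .
\]
Since $\sum_{i>j}\Lambda_i^{-1/2}\le\Lambda_j^{-1/2}\le\omega_j^{1/2}$, it follows that
\[
 \abs{\tilde z_j}_{-t'}\le(1+C_A)\,\nu^{-1}\omega_j^{t'/2}\norm{z_j}
\]
for $t'=0$ and $t'=1$. By H\"older's inequality this holds for all $t'\in[0,1]$. With $\varepsilon=\min\{t,1-t\}$ and $i\le j$, we deduce
\[
 \abs{\ip{A_J^{-t}\tilde z_i}{\tilde z_j}}\le\abs{\tilde z_i}_{-t+\varepsilon}\abs{\tilde z_j}_{-t-\varepsilon}
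 \lesssim\nu^{-2}\,2^{-\varepsilon(j-i)}(\omega_i\omega_j)^{t/2}\norm{z_i}\norm{z_j}.
\]
Summing over $i$ and $j$ and using \eqref{eq:zsum} gives $\abs{E_J^*x}_{-t}^2\lesssim\nu^{-2}\abs x_{-t}^2$.
\end{proof}

Taken together, these results identify the discrete Sobolev norms in which a fixed number of smoothing steps makes the V-cycle mesh-independent. The two norms most often used in practice are the excluded endpoints, and Corollary \ref{cor:repair} recovers them at linear cost. Our lower bounds concern smoothers that satisfy Assumptions \ref{ass:smoother}. They leave open the cases of Gauss--Seidel smoothing and of the exceptional parameter in Remark \ref{rem:jacobi}, and Theorem \ref{thm:fmg} makes no claim for smooth right hand sides.

\end{document}
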